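\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\tr{\operatorname{tr}}
\def\op{\mathrm{op}}

\begin{document}

\title{Cubic traces and the chirality of closed 3--braids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Kauffman polynomial does not detect the chirality of closed 3--braids. This disproves a conjecture made by J. Przytycki in 1986. Our first example is an alternating knot with 20 crossings, and the number of examples grows exponentially with the crossing number. The proof rests on an identity satisfied by all traces on the cubic Hecke algebra on three strands. Hence it applies as well to the Homflypt polynomial, to its 2--cable version and to the Links--Gould invariant.
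\end{abstract}

\maketitle

\section{Introduction}

A knot is \emph{chiral} if it is not isotopic to its mirror image, orientations being disregarded. The polynomial invariants that come from Markov traces often detect chirality, and closed 3--braids were among the first classes on which they were tested. The Jones and Homflypt polynomials of a closed 3--braid depend only on the exponent sum and on the trace of a $2\times 2$ Burau matrix, see J. Birman \cite{bi}. Consequently, they never detect chirality when the exponent sum is zero.

\smallbreak

The Kauffman polynomial $F$ \cite{kau} does better. It detects the chirality of the closed 3--braids $10_{48}$, $10_{91}$, $10_{104}$ and $10_{125}$, which the Homflypt polynomial misses. The classical knots on which both polynomials fail, $9_{42}$ and $10_{71}$, have braid index 4 and 5. In his survey of 1986, J. Przytycki proposed the following.

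\begin{conjecture}[\cite{pr}]\label{conj}
If a closed 3--braid is not isotopic to its mirror image, then the Kauffman polynomial distinguishes it from its mirror image.
\end{conjecture}

The closest earlier work is due to T. Kanenobu. He gave a method for producing pairs of 2--bridge knots with the same Kauffman polynomial \cite{kanII}. Later he obtained arbitrarily large families of such knots, together with a similar example for closed 3--braids \cite{kanY}. A. Ishii and T. Kanenobu \cite{ik} obtained such families of 2--bridge knots for the Links--Gould invariant, and also studied its behaviour under mirror images. Thus coincidences of these invariants are not new in themselves. As far as we know, however, they have not led to a counterexample to Conjecture \ref{conj}.

\smallbreak

In this paper we show that the conjecture is false. The closure of
\begin{equation}\label{first}
\sigma_1^{2}\sigma_2^{-3}\sigma_1\sigma_2^{-2}\sigma_1^{2}\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1^{3}\sigma_2^{-1}\sigma_1\sigma_2^{-2}
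\end{equation}
is a chiral alternating knot with 20 crossings, and it has the same Kauffman polynomial as its mirror image. Nor can the conjecture be repaired by adding other invariants of the same kind: \emph{no} invariant satisfying a cubic skein relation in the braid generator distinguishes this knot from its mirror image. There are exponentially many such knots, and some of them escape, in addition, all Vassiliev invariants up to any prescribed order.

\smallbreak

The argument needs no computation of polynomials. In an irreducible representation of dimension at most three, the half twist is a scalar plus an operator of rank at most one. It follows that a word in a conjugate of the half twist and \emph{any} other braid may be read backwards without changing its trace. We choose a word which, read backwards, becomes its own inverse up to cyclic permutation. The linear algebra involved is classical. Reversal of words is the source of Horowitz's trace identities for $SL_2$ \cite{ho}, and pairs of matrices differing by rank one are basic in the theory of hypergeometric groups \cite{bh}. A related reversibility in dimension three appears in the study of chiral polyhedra \cite{ll}.

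\smallbreak

Section \ref{notations} fixes the notation and states the two theorems of knot theory that we use. In Section \ref{algebra} we describe the cubic Hecke algebra modulo commutators. Section \ref{traces} contains the reversal identity (Theorem \ref{reversal}) and the construction of our braids. In Section \ref{applications} we prove that their closures are chiral, deduce the main result (Theorem \ref{main}) and list invariants to which it applies. Section \ref{diagram} explains the identity in terms of tangles, and Section \ref{comments} points out the limits of the method.

\section{Notations and background}\label{notations}

\subsection{}
Let $B_3=\langle \sigma_1,\sigma_2 \mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$ and let $P_3$ be the subgroup of pure braids. We set
$$
\Delta:=\sigma_1\sigma_2\sigma_1,\qquad L:=\sigma_1,\qquad R:=\sigma_2^{-1}.
$$
Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$, and $\Delta^2$ generates the center. The braid relation gives
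\begin{equation}\label{RDR}
R\Delta R=L.
\end{equation}

We denote by $\beta\mapsto\beta^*$ the automorphism exchanging $L$ and $R$, and by $\beta\mapsto\beta^r$ the anti--automorphism fixing $L$ and $R$. They commute, and by looking at the generators one gets
\begin{equation}\label{starr}
\beta^{*r}=\Delta\beta^{-1}\Delta^{-1}.
\end{equation}
Let $\widehat\beta$ be the closure of $\beta$. The closure of $\beta^*$ is the mirror image of $\widehat\beta$, while the closure of $\beta^r$ is $\widehat\beta$ with the opposite orientation.

\subsection{}\label{words}
The group $\Gamma:=B_3/\langle\Delta^2\rangle$ is the free product of a group of order two and a group of order three. These are generated by the images $S$ of $\Delta$ and $U$ of $\sigma_1\sigma_2$, respectively. The images of $L$ and $R$ are $U^{-1}S$ and $US$.

An \emph{$LR$--word} is a nonempty word in the letters $L$ and $R$, without inverses. The conjugacy theorem for free products gives two facts.
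\begin{enumerate}
\item[(a)] Every element of infinite order in $\Gamma$ is conjugate to an $LR$--word.
\item[(b)] Two $LR$--words that are conjugate in $\Gamma$ differ by a cyclic permutation.
\end{enumerate}
A \emph{run} of a word, or of a cyclic word, is a maximal block of equal consecutive letters. We write $|Y|$ for the length of a word $Y$ and $\ell(Y)$ for the length of its longest run.

If each letter occurs at least twice in an $LR$--word, its closure is a reduced alternating diagram. The length of the word is then the crossing number of the link, by the theorem of Kauffman, Murasugi and Thistlethwaite, see \cite{mu}.

\subsection{}
The first result below is part of the classification of closed 3--braids by J. Birman and W. Menasco.

\begin{theorem}[\cite{bm}]\label{BM}
If two non--conjugate elements of $B_3$ close to the same oriented link, then each of them is conjugate to a braid of the form $\sigma_1^{p}\sigma_2^{q}\sigma_1^{s}\sigma_2^{t}$, with $p,q,s,t\in\mathbb Z$.
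\end{theorem}

The second one is due to T. Stanford. We write $\gamma_1P_3=P_3$ and $\gamma_{n+1}P_3=[P_3,\gamma_nP_3]$. These subgroups are normal in $B_3$.

\begin{theorem}[\cite{st}]\label{stanford}
If two braids of $B_3$ close to knots and are congruent modulo $\gamma_{n+1}P_3$, then their closures have the same Vassiliev invariants of order at most $n$.
\end{theorem}

\section{The cubic Hecke algebra}\label{algebra}

\subsection{}
Let $\Lambda=\mathbb Z[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$, and let $\mathbb K$ be an algebraic closure of its field of fractions.

\begin{definition}\rm
The cubic Hecke algebra $H$ is the quotient of the group algebra $\Lambda B_3$ by the relation
\begin{equation}\label{cubic}
(\sigma_1-x_1)(\sigma_1-x_2)(\sigma_1-x_3)=0.
\end{equation}
We denote by $\overline H$ the quotient of $H$ by the $\Lambda$--span of the commutators $hh'-h'h$.
\end{definition}

Relation (\ref{cubic}) holds also for $\sigma_2$, which is conjugate to $\sigma_1$. The structure of $H$ over $\mathbb K$ is well known.

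\begin{theorem}[\cite{brma}, see also \cite{fu,ma}]\label{structure}
The algebra $\mathbb K\otimes_\Lambda H$ is isomorphic to $\mathbb K^3\times M_2(\mathbb K)^3\times M_3(\mathbb K)$.
\end{theorem}

So there are seven irreducible characters $\chi_1,\ldots,\chi_7$, all of degree at most three, and they are linearly independent.

\subsection{}
We shall need to specialize the parameters $x_i$ arbitrarily. The next proposition, a variant of the reductions in \cite{fu,ma}, allows us to do so.

\begin{proposition}\label{span}
The $\Lambda$--module $\overline H$ is spanned by the classes of
\begin{equation}\label{seven}
1,\quad \sigma_1,\quad \sigma_1^{-1},\quad \sigma_1\sigma_2,\quad \sigma_1\sigma_2^{-1},\quad \sigma_1^{-1}\sigma_2^{-1},\quad (\sigma_1\sigma_2^{-1})^2.
\end{equation}
\end{proposition}

\begin{proof}
Write a braid as a cyclic product of $s$ syllables, which are powers of $\sigma_1$ and $\sigma_2$ in turn. We use induction on $s$. By (\ref{cubic}), every power of $\sigma_i$ is a combination of $\sigma_i^{-1}$, $1$ and $\sigma_i$. Replacing a syllable by $1$ lowers $s$, so we may assume that all the exponents are $\pm1$. If $s\le2$, the braid is conjugate to one of the first six elements of (\ref{seven}). Otherwise $s\geq 4$ is even, and there are two cases.

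{\bf Case I:} two consecutive exponents are equal. We apply the relation
$$
\sigma_i^{\epsilon}\sigma_j^{\epsilon}\sigma_i^{\eta}=\sigma_j^{\eta}\sigma_i^{\epsilon}\sigma_j^{\epsilon}\qquad (\epsilon,\eta=\pm1,\quad i\neq j).
$$
The two outer letters merge with their neighbours, and $s$ decreases.

{\bf Case II:} the exponents alternate. Then the braid is conjugate to $(\sigma_1\sigma_2^{-1})^{s/2}$, which belongs to (\ref{seven}) if $s=4$. If $s\ge6$, it contains the subword $\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1$. Write the middle letter as a combination of $1$, $\sigma_1^{-1}$ and $\sigma_1^{-2}$. The first term has fewer syllables, and the second one falls under Case I. In the third term, $\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}=\Delta^{-2}\sigma_1^2$ commutes with $\sigma_1$. Hence the two outer letters $\sigma_1$ can be merged, and again $s$ decreases.
\end{proof}

\begin{corollary}\label{separate}
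Let $\alpha,\beta\in B_3$.
\begin{enumerate}
\item[(i)] If $\chi_i(\alpha)=\chi_i(\beta)$ for all $i$, then $\alpha$ and $\beta$ have the same class in $\overline H$.
\item[(ii)] The braids $\beta$ and $\beta^r$ have the same class in $\overline H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Call $b_1,\ldots,b_7$ the elements (\ref{seven}). The characters are linearly independent and are determined by their values on the $b_j$, so the matrix $(\chi_i(b_j))$ is nonsingular. Write $\alpha-\beta=\sum_j c_jb_j$ in $\overline H$, with $c_j\in\Lambda$. Under the hypothesis of (i), applying the characters gives $c_j=0$ for all $j$.

For (ii), observe that $r$ induces a $\Lambda$--linear endomorphism of $\overline H$. It is the identity, because each $b_j^r$ is a cyclic permutation of $b_j$.
\end{proof}

\section{Cubic traces}\label{traces}

In this section we prove the reversal identity and apply it to a family of alternating braids.

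\subsection{}
\begin{definition}\rm
Let $\mathbb F$ be a field. A function $\tau:B_3\to\mathbb F$ is a \emph{cubic trace} if it is constant on conjugacy classes and there exist $c_0,c_1,c_2\in\mathbb F$, with $c_0\ne0$, such that
$$
\tau(\beta\sigma_1^3)=c_2\,\tau(\beta\sigma_1^2)+c_1\,\tau(\beta\sigma_1)+c_0\,\tau(\beta)\qquad\text{for all }\beta\in B_3.
$$
\end{definition}

Enlarge $\mathbb F$ so that $x^3-c_2x^2-c_1x-c_0$ splits, and send $x_1,x_2,x_3$ to its roots, which are nonzero. Then $\tau$ induces a $\Lambda$--linear map on $\overline H$. Thus braids with the same class in $\overline H$ have the same value under every cubic trace.

For an element $w$ of the free group on two letters, we denote by $w^{\op}$ the word $w$ read backwards.

\begin{theorem}\label{reversal}
Let $A\in B_3$ be conjugate to $\Delta$ and let $G\in B_3$ be arbitrary. For every word $w$ and every cubic trace $\tau$, we have
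$$
\tau\bigl(w(A,G)\bigr)=\tau\bigl(w^{\op}(A,G)\bigr).
$$
\end{theorem}

\begin{proof}
By Corollary \ref{separate} (i), it suffices to treat the character of an irreducible representation $\rho$ over $\mathbb K$ of dimension $d\le3$. The element $A^2=\Delta^2$ is central, so $\rho(A)^2$ is a nonzero scalar. Hence $\rho(A)$ is diagonalizable with at most two eigenvalues. Since $d\le3$, one of them, say $c$, has multiplicity at least $d-1$. Therefore $\rho(A)-cI$ has rank at most one.

Replace each letter $A^{-1}$ by $A$. This multiplies both sides of the desired equality by the same nonzero scalar. If $A$ does not occur, there is nothing to prove. Otherwise, up to cyclic permutation, the two braids are
$$
AG^{k_1}\cdots AG^{k_m}\qquad\text{and}\qquad G^{k_m}A\cdots G^{k_1}A,
$$
with $k_i\in\mathbb Z$. Their traces agree by Lemma \ref{rankone} below.
\end{proof}

\begin{lemma}\label{rankone}
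Let $X=cI+uv^{T}$, where $c$ is a scalar and $u,v$ are column vectors. If the matrices $G_1,\ldots,G_m$ commute with one another, then
$$
\tr(XG_1\cdots XG_m)=\tr(G_mX\cdots G_1X).
$$
\end{lemma}

\begin{proof}
Place $G_1,\ldots,G_m$ around a circle, with a factor $X$ in each of the $m$ gaps. The two traces are obtained by reading the circle in its two directions. Expand each $X$, and let $J$ be the set of gaps at which the term $uv^T$ is chosen.

If $J$ is empty, the contribution to both traces is $c^m\tr(G_1\cdots G_m)$. Otherwise $J$ cuts the circle into $|J|$ arcs, which form a partition of $\{1,\ldots,m\}$. The contribution is then
$$
c^{\,m-|J|}\prod_{C}v^T\Bigl(\prod_{i\in C}G_i\Bigr)u,
$$
where $C$ runs over the blocks of this partition. The outer factors are scalars and the inner factors commute. So this expression is the same for both directions.
\end{proof}

\begin{remark}\rm
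Theorem \ref{reversal} differs from Corollary \ref{separate} (ii) in that the braids $A$ and $G$ are not themselves reversed. This is why it can change the knot type.
\end{remark}

\subsection{}
For an $LR$--word $Y$ and an integer $k\ge1$, we define the $LR$--words
$$
Z_Y:=YY^{*r},\qquad E_k:=RL^{k-1}R,\qquad E_{-k}:=LR^{k-1}L.
$$
They satisfy
\begin{equation}\label{symmetries}
Z_Y^r=Z_Y^*=Z_{Y^*},\qquad E_{\pm k}^r=E_{\pm k},\qquad E_{\pm k}^*=E_{\mp k}.
\end{equation}

\begin{definition}\label{beta}\rm
For $1\le p<q$ and $Z=Z_Y$, we set
$$
\beta(Y;p,q):=Z\,E_p\,Z\,E_q\,Z\,E_{-p}\,Z\,E_{-q}.
$$
\end{definition}

This is an $LR$--word of length $8|Y|+2p+2q+4$. To bring it into the form required by Theorem \ref{reversal}, we put
$$
A_Y:=Y\Delta Y^{-1},\qquad g:=R^{-1}LR.
$$

\begin{lemma}\label{rewrite}
Let $A=A_Y$ and $Z=Z_Y$. For every $k\ge1$ we have $ZE_k=A^{-1}g^k$ and $ZE_{-k}=Ag^{-k}$. In particular,
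\begin{equation}\label{twoletters}
\beta(Y;p,q)=A^{-1}g^{p}A^{-1}g^{q}Ag^{-p}Ag^{-q}.
\end{equation}
\end{lemma}

\begin{proof}
From (\ref{starr}) we get $Z=A\Delta^{-1}$. By (\ref{RDR}) we have $\Delta R=R^{-1}L$, whence
$$
\Delta E_k=R^{-1}L^kR=g^k.
$$
As $A^2=\Delta^2$, it follows that $ZE_k=A\Delta^{-2}g^k=A^{-1}g^k$. Using (\ref{starr}) again,
$$
E_{-k}=E_k^{*r}=\Delta E_k^{-1}\Delta^{-1}=\Delta g^{-k},
$$
and so $ZE_{-k}=Ag^{-k}$.
\end{proof}

\begin{proposition}\label{symmetric}
Let $\beta=\beta(Y;p,q)$. Every cubic trace takes the same value on $\beta$, $\beta^r$, $\beta^*$ and $\beta^{*r}$.
\end{proposition}

\begin{proof}
Read backwards in the letters $A$ and $g$, the word (\ref{twoletters}) becomes
$$
(g^{-q}Ag^{-p}A)\,(g^{q}A^{-1}g^{p}A^{-1}).
$$
On the other hand,
$$
\beta^{-1}=(g^{q}A^{-1}g^{p}A^{-1})\,(g^{-q}Ag^{-p}A).
$$
These two braids are conjugate, so Theorem \ref{reversal} gives $\tau(\beta)=\tau(\beta^{-1})$. By (\ref{starr}), this means $\tau(\beta)=\tau(\beta^{*r})$. The remaining equalities follow from Corollary \ref{separate} (ii).
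\end{proof}

\section{Applications to knot invariants}\label{applications}

An invariant $\mathcal I$ of oriented links, with values in a field, will be called \emph{cubic} if $\beta\mapsto \mathcal I(\widehat\beta)$ is a cubic trace. By Proposition \ref{symmetric}, no cubic invariant distinguishes the closure of $\beta(Y;p,q)$ from its mirror image, with either orientation. It remains to find chiral knots among these closures.

\subsection{}
Observe that $Z_Y$ begins and ends with different letters, whereas $E_{\pm k}$ begins and ends with the same letter. Also, the two middle letters of $Z_Y$ are different, so $\ell(Z_Y)=\ell(Y)$.

\begin{lemma}\label{unique}
Let $\beta=\beta(Y;p,q)$. An $LR$--word whose closure is isotopic to $\widehat\beta$, as an oriented link, is a cyclic permutation of $\beta$.
\end{lemma}

\begin{proof}
By Theorem \ref{BM} and fact (b) of Subsection \ref{words}, it is enough to show that $\beta$ is not conjugate to a product of four powers of the generators.

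We first count the places where the letter changes in the cyclic word $\beta$. There is at least one inside each of the four copies of $Z_Y$. There is one at exactly one end of each of the four factors $E_{\pm p}$, $E_{\pm q}$. Since $q\ge2$, there are two more inside each of $E_q$ and $E_{-q}$. So the cyclic word $\beta$ has at least $12$ runs.

For $\gamma\in\Gamma$, write its reduced word in $S$ and $U^{\pm1}$, and let $\nu(\gamma)$ be the number of runs in the sequence of exponents of $U$. The image of a power of $\sigma_1$ or $\sigma_2$ has $\nu\le1$. The reduced word of $\gamma\gamma'$ consists of a prefix of the word of $\gamma$, at most one new letter, and a suffix of the word of $\gamma'$. Hence
$$
\nu(\gamma\gamma')\le\nu(\gamma)+\nu(\gamma')+1,
$$
and a product of four powers of the generators has $\nu\le7$. Cyclic reduction replaces a reduced word by a subword followed by at most one new letter. Therefore a cyclic $LR$--word conjugate to such a product has at most $8$ runs.
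\end{proof}

\begin{lemma}\label{chiral}
Suppose that $q\ge\ell(Y)+4$ and that the closure of $\beta=\beta(Y;p,q)$ is a knot.
\begin{enumerate}
\item[(i)] The knot $\widehat\beta$ is chiral.
\item[(ii)] For fixed $p$ and $q$, distinct such words $Y$ beginning with $L$ give distinct unoriented knots.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=Z_Y$. The cyclic word $\beta$ has a run $L^{q-1}$ inside $E_q$ and a run $R^{q-1}$ inside $E_{-q}$. Any other run either is the interior of $E_{\pm p}$, or consists of at most one run of $Z$ and at most two further letters. Its length is thus at most $\max(p-1,\ell(Y)+2)<q-1$.

Hence $E_q$ occurs exactly once in each of the cyclic words $\beta$, $\beta^r$, $\beta^*$ and $\beta^{*r}$. Starting from this occurrence and using (\ref{symmetries}), they read as follows:
$$
\begin{array}{llcll}
\beta: & E_q\,Z\,E_{-p}\cdots, &\qquad& \beta^{*}: & E_q\,Z^*E_{-p}\cdots,\\[2pt]
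\beta^{r}: & E_q\,Z^*E_{p}\cdots, && \beta^{*r}: & E_q\,Z\,E_{p}\cdots.
\end{array}
$$
The words $Z$ and $Z^*$ begin with different letters, and so do $E_p$ and $E_{-p}$. Therefore neither $\beta^*$ nor $\beta^{*r}$ is a cyclic permutation of $\beta$, and (i) follows from Lemma \ref{unique}.

By the same lemma, the unoriented knot determines the pair of cyclic words $\{\beta,\beta^r\}$. If $Y$ begins with $L$, then $\beta$ is the one in which $E_q$ is followed by $L$. The length of $\beta$ gives $|Y|$, and the $|Y|$ letters following $E_q$ give $Y$. This proves (ii).
\end{proof}

\begin{remark}\label{knot}\rm
If $p$ and $q$ are odd, then $E_{\pm p}$ and $E_{\pm q}$ are pure braids, and $\beta(Y;p,q)$ induces the same permutation as $Z_Y^4$. So its closure is a knot as soon as $Z_Y$ induces a 3--cycle.
\end{remark}

\begin{example}\label{twenty}\rm
Take $Y=L$, $p=1$ and $q=3$. Then $Z_Y=LR$ induces a 3--cycle, and
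$$
\beta(L;1,3)=LR\cdot RR\cdot LR\cdot RLLR\cdot LR\cdot LL\cdot LR\cdot LRRL.
$$
As a cyclic word this is
$$
L^2R^3\,LR^2\,L^2R\,LR\,L^3R\,LR^2,
$$
that is, the braid (\ref{first}). Lemma \ref{chiral} does not cover this case, but it can be checked directly. The only run $L^3$ lies between two runs of length $1$. In $\beta^*$ and in $\beta^{*r}$, the only run $L^3$ lies between runs of lengths $1$ and $2$. By Lemma \ref{unique}, the closure is a chiral knot.
\end{example}

\subsection{}
Let $\mathcal K$ be the set of chiral knots that are closures of alternating 3--braids and that no cubic invariant distinguishes from their mirror images. We can now state the main result.

\begin{theorem}\label{main}
For all positive integers $m$ and $n$, the following hold.
\begin{enumerate}
\item[(i)] The closure of the braid (\ref{first}) belongs to $\mathcal K$ and has crossing number $20$.
\item[(ii)] The set $\mathcal K$ contains at least $2^m$ knots with at most $48m+28$ crossings.
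\item[(iii)] The set $\mathcal K$ contains a knot that has the same Vassiliev invariants of order at most $n$ as its mirror image.
\item[(iv)] The set $\mathcal K$ contains $2^m$ knots that no cubic invariant distinguishes from one another.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim (i) follows from Example \ref{twenty} and Proposition \ref{symmetric}.

\smallbreak

For (ii), take $Y=Y_0L$, where $Y_0$ is a product of $m$ factors, each equal to $L^2R^2$ or to $(LR)^3$. This gives $2^m$ distinct words beginning with $L$, with $\ell(Y)\le2$ and $|Y|\le6m+1$. Since $Y_0$ is pure, $Z_Y$ induces the same 3--cycle as $LR$. By Remark \ref{knot}, Lemma \ref{chiral} and Proposition \ref{symmetric}, the closures of the braids $\beta(Y;1,7)$ are distinct elements of $\mathcal K$. These braids have length $8|Y|+20\le48m+28$.

\smallbreak

We turn to (iii). The group $P_3$ contains a non--abelian free group, so we can choose $h\neq1$ in $\gamma_{n+1}P_3$. All the linking numbers of $h$ vanish. As $B_3$ is torsion free, no positive power of $h$ is central, so $h$ has infinite order in $\Gamma$. By fact (a) of Subsection \ref{words}, after conjugating $h$ we have $h=W\Delta^{2d}$, with $W$ an $LR$--word and $d\in\mathbb Z$. The vanishing of the linking numbers shows that $W$ is not a power of $L$. Conjugating once more, we may suppose that $W=YR$. The word $Y$ is nonempty because $W$ is pure. Then
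$$
A_Y=h\,(R^{-1}\Delta R)\,h^{-1}.
$$
Choose an odd integer $q\ge\ell(Y)+4$. By (\ref{twoletters}), the braid $\beta=\beta(Y;1,q)$ is congruent modulo $\gamma_{n+1}P_3$ to $R^{-1}\beta_0R$, where
$$
\beta_0=\Delta^{-1}\sigma_1\Delta^{-1}\sigma_1^{q}\,\Delta\,\sigma_1^{-1}\Delta\,\sigma_1^{-q}=\sigma_2\sigma_1^{q}\sigma_2^{-1}\sigma_1^{-q}.
$$
The braid $\beta_0$ induces a 3--cycle, hence so does $\beta$. Thus $\widehat\beta\in\mathcal K$, by Lemma \ref{chiral} and Proposition \ref{symmetric}. Changing all the crossings of $\beta_0$ gives a cyclic permutation of $\beta_0$, so $\widehat{\beta_0}$ is isotopic to its mirror image as an oriented knot. The automorphism $*$ preserves $\gamma_{n+1}P_3$. Therefore Theorem \ref{stanford} gives, for every Vassiliev invariant $v$ of order at most $n$,
$$
v(\widehat\beta)=v(\widehat{\beta_0})=v(\widehat{\beta_0^*})=v(\widehat{\beta^*}).
$$

\smallbreak

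Finally we prove (iv), by a doubling procedure in the spirit of \cite{kanY}. Write $X\approx Y$ if $\tau(w(A_X,g))=\tau(w(A_Y,g))$ for all words $w$ and all cubic traces $\tau$.

Consider the anti--automorphism $\kappa(\alpha)=\Delta\alpha^r\Delta^{-1}$. It preserves cubic traces by Corollary \ref{separate} (ii). It fixes $\Delta$, and it fixes $g=\sigma_2\sigma_1\sigma_2^{-1}=\sigma_1^{-1}\sigma_2\sigma_1$. By (\ref{starr}) we have $\kappa(Y)=(Y^*)^{-1}$, so $\kappa(A_Y)=A_{Y^*}$. Hence
$$
\kappa\bigl(w^{\op}(A_Y,g)\bigr)=w(A_{Y^*},g),
$$
and Theorem \ref{reversal} yields $Y\approx Y^*$.

Now set $Y':=Z_YE_2Y$. By Lemma \ref{rewrite},
\begin{equation}\label{double}
A_{Y'}=A_Y^{-1}g^2A_Yg^{-2}A_Y,
\end{equation}
so $X\approx Y$ implies $X'\approx Y'$. Define
$$
\mathcal Y_0=\{L,R\},\qquad \mathcal Y_{j+1}=\{Y',\ (Y')^*\ ;\ Y\in\mathcal Y_j\}.
$$
By induction on $j$ we obtain the following properties.
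\begin{enumerate}
\item The words of $\mathcal Y_j$ have the same length and are equivalent under $\approx$.
\item There are $2^{j+1}$ of them, and half of them begin with $L$. Indeed, $Y$ is a prefix of $Y'$, and the letter in position $2|Y|+1$ is $R$ in $Y'$ and $L$ in $(Y')^*$.
\item Their runs have length at most $2$, and their first run has length $1$. Indeed, if this holds for $Y$, then the first and last runs of $Z_Y$ have length $1$, and $Y'=Z_Y\,RLR\,Y$.
\item Each $Z_Y=A_Y\Delta^{-1}$ induces a 3--cycle. This follows from (\ref{symmetries}) and (\ref{double}), since $g^2$ is pure.
\end{enumerate}
By Remark \ref{knot}, Lemma \ref{chiral} and Proposition \ref{symmetric}, the closures of the $\beta(Y;1,7)$, with $Y\in\mathcal Y_m$ beginning with $L$, are $2^m$ distinct elements of $\mathcal K$. By (\ref{twoletters}) and property (1), they have the same cubic invariants.
\end{proof}

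\subsection{Comparisons}
We now check that the usual invariants are cubic.

Recall from \cite{kau} that $F=a^{-\mathrm{wr}(D)}[D]$, where $\mathrm{wr}(D)$ is the writhe of a diagram $D$ and $[D]$ is an invariant of regular isotopy. The latter is multiplied by $a^{\pm1}$ when a curl is added, and it satisfies
\begin{equation}\label{skein}
[D_+]+[D_-]=z\,\bigl([D_0]+[D_\infty]\bigr).
\end{equation}
Let $f_k$ be its value on the closed braid diagram of $\beta\sigma_1^k$. By (\ref{skein}),
$$
f_{k+1}-zf_k+f_{k-1}=a^{-k}C,
$$
where $C$ does not depend on $k$. So $(f_k)$ satisfies the recurrence with characteristic polynomial $(x^2-zx+1)(x-a^{-1})$. The normalization by the writhe only rescales the three roots. Hence $F$ is cubic, and Theorem \ref{main} gives the following.

\begin{corollary}
Conjecture \ref{conj} is false, even for alternating knots.
\end{corollary}

The Homflypt polynomial satisfies a quadratic relation, and hence a cubic one. More generally, an invariant obtained from an $R$--matrix is cubic whenever the braiding satisfies an equation of degree three. This is the case for the Links--Gould invariant \cite{dkl}. It is also the case for the modules $S^2V$ and $\bigwedge^2V$ of $U_q(\mathfrak{sl}_N)$, where $V$ is the vector module, since their tensor squares have at most three irreducible summands, without multiplicities. Finally, the $\mathfrak{sl}_N$ invariant of the $(2,k)$--cable of a knot is a linear combination of the invariants of the knot colored by these two modules, with coefficients independent of the knot. Letting $N$ vary, we obtain:

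\begin{corollary}
A knot in $\mathcal K$ and its mirror image have the same Kauffman, Homflypt and Links--Gould polynomials, and the same Jones polynomial colored by the three--dimensional module. For every $k$, their $(2,k)$--cables, with parallel orientation, have the same Homflypt polynomial.
\end{corollary}

\section{An interpretation in terms of tangles}\label{diagram}

For the Kauffman polynomial, the rank one property behind Theorem \ref{reversal} can be seen on diagrams. This remark is not used in the proofs.

The three--dimensional representation is the skein space of tangles with four ends. It is spanned by the two smoothings $D_0$, $D_\infty$ and the crossing $D_+$. Up to a scalar, $\Delta$ acts on this space as the rotation $\varrho$ by a quarter of a turn. This rotation exchanges $D_0$ with $D_\infty$, and $D_+$ with $D_-$. Relation (\ref{skein}) says precisely that the image of $\varrho+1$ is the line spanned by $D_0+D_\infty$.

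On the diagram of $\beta(Y;p,q)$, the resulting move is easy to describe. By (\ref{symmetries}), the mirror image is obtained by reversing the four blocks $Z_Y$ simultaneously, while the four blocks $E_{\pm p}$, $E_{\pm q}$ stay in place.

\section{Side comments}\label{comments}

\subsection{}
Our argument stops in dimension four, where $\Delta$ may have two eigenspaces of dimension two. Thus it says nothing about the Jones polynomial colored by the four--dimensional module. We do not know whether that invariant detects the chirality of every closed 3--braid. We also do not know whether $20$ is the least crossing number of a counterexample to Conjecture \ref{conj}.

\subsection{}
The families in Theorem \ref{main} (iv) cannot be replaced by an infinite one, since only finitely many closed 3--braids share a Homflypt polynomial \cite{sto}. In particular, our results do not decide whether there are infinitely many knots with the same Kauffman polynomial.

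\end{document}
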